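\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Coresets of Optimal Size for Clustering in\\ Geometric Intersection Graphs and Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bandyapadhyay, Fomin and Inamdar showed that $(k,z)$-clustering has coresets of size $\eps^{-O(z\log z)}k\log^2k$ in every locally Euclidean graph with planar spanners. This class includes weighted unit-disk and unit-square graphs. We show that the optimal size, for every fixed positive integer $z$, all $k$ and all small $\eps$, is
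\[
\min\{k\eps^{-z},\ k^{2-1/z}\eps^{-1}\}
\]
up to polylogarithmic factors. For $k$-median this is $k/\eps$. The same answer holds for planar graphs with arbitrary positive weights, where the best previous bound for $k$-median was $\tO(k/\eps^2)$. The upper bound uses discrepancy in place of independent sampling. It rests on a count of approximate distance profiles that tolerates additive violations of planarity.

Our construction of optimal size runs in polynomial time for fixed $k$. For unrestricted $k$, we obtain size $O(k\eps^{-\max\{2,z\}}\log(k/\eps))$ in polynomial time.
\end{abstract}

\section{Introduction}

Center-based clustering describes a data set by a few locations. A coreset replaces the data by a few weighted points on which every such description has nearly its true cost. We ask how few points suffice when distances are measured in a geometric intersection graph.

\head{$(k,z)$-clustering.} Let $G=(V,E)$ be a connected graph with positive edge weights and shortest-path metric $d$, and let $k,z$ be positive integers. A \emph{solution} is a nonempty set $S\subseteq V$ of at most $k$ centers. Its cost on a set $P\subseteq V$ with weights $w_p>0$ is
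\[
\cost(S)=\sum_{p\in P}w_p\,d(p,S)^z .
\]
The input has unit weights. The cases $z=1$ and $z=2$ are $k$-median and $k$-means.

\head{Coresets.} An \emph{$\eps$-coreset} of $P$ is a weighted subset of $V$ on which every solution has cost within a factor $1\pm\eps$ of its cost on $P$. In general metrics, its size must grow with $\log|V|$ \cite{CLSS}. Bandyapadhyay, Fomin and Inamdar \cite{BFI} obtained size $O(\eps^{-O(z\log z)}k\log^2k)$ under two hypotheses, which they call \textsl{Locally Euclidean} and \textsl{Planar Spanner}. Both hold in unit-disk graphs (UDGs) and unit-square graphs (USGs) with $\ell_p$ edge weights. To our knowledge, their bound has not been improved for these graphs.

\subsection{Our Results}

We work with a class that contains the graphs of \cite{BFI} (see Section~\ref{sec:app}). It also contains all weighted planar graphs, for which one takes $H=G$ and $\rho=0$.

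\begin{definition}
The graph $G$ is \emph{$(\alpha,\beta)$-almost planar} if it has a planar spanning subgraph $H$, and there is a number $\rho\ge0$, such that:
\begin{enumerate}
\item[(P1)] $d_H\le\alpha d$, and $d_H(u,v)\le\rho$ for every edge $uv\in E(G)\setminus E(H)$;
\item[(P2)] for $0<\mu\le\min\{\rho,R\}$, a ball of radius $R$ contains at most $\beta(R/\mu)^2$ points with pairwise distances greater than $\mu$.
\end{enumerate}
\end{definition}

Throughout, $0<\eps<1$, and hidden constants may depend on $z,\alpha,\beta$.

\begin{theorem}\label{thm:main}
In an almost planar graph, every $P\subseteq V$ has an $\eps$-coreset, supported on $P$, of size
\[
\min\{k\eps^{-z},\ k^{2-1/z}\eps^{-1}\}\cdot O\bigl(\log^{O(1)}(2k/\eps)\bigr).
\]
Given $H$, it can be computed in expected time $|V|^{O(k)}$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $k,z$ and all $\eps\le3^{-z}/1000$, there is an instance in which every $\eps$-coreset has size $\Omega(\min\{k\eps^{-z},k^{2-1/z}\eps^{-1}\})$. The graph may be chosen to be a tree, an $\ell_p$-weighted UDG or USG, or an unweighted UDG of maximum degree three.
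\end{theorem}

The optimal size is therefore $\widetilde\Theta(k/\eps)$ for $k$-median and $\widetilde\Theta(\min\{k/\eps^2,k^{3/2}/\eps\})$ for $k$-means. We do not know how to attain it in polynomial time for all $k$ and $\eps$. The next theorem improves the bound of \cite{BFI} in both parameters and keeps polynomial running time. It is optimal up to a logarithm when $z\ge2$ and $k\ge\eps^{-z}$.

\begin{theorem}\label{thm:poly}
In an almost planar graph, an $\eps$-coreset of size $O(k\eps^{-\max\{2,z\}}\log\frac{2k}{\eps\delta})$ can be computed with probability at least $1-\delta$ in polynomial time. The algorithm needs only the metric $d$.
\end{theorem}

\subsection{General overview of the methods}

We repeatedly choose signs for the points, delete those of one sign, and double the weights of the others. For $k$-median on $n$ points, independent signs give relative error about $\sqrt{k/n}$. We obtain error about $k/n$ by factorizing the matrix of costs through Euclidean space. There are three steps.

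First, the distances from a vertex to the boundary of a planar disk, taken modulo additive constants, behave like a point of a two-dimensional space. We prove a version of this statement that survives additive errors (Lemma~\ref{lem:profile}). Errors are unavoidable here, because two shortest paths in a UDG can cross without sharing a vertex.

Second, consider a family of functions in which any $a$ members distinguish only $\tO(a/\delta^2)$ points at precision $\delta$. We show that such a family has a factorization of polylogarithmic norm (Lemma~\ref{lem:pack}). This applies to a region bounded by a few shortest paths from a cluster center. These paths may be very long, but the relevant part of the distance to any solution has bounded variation along them.

Third, we split the clusters into such regions. Planarity keeps the total number of regions small, even when every cluster is served by many of the $k$ centers.

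\head{Related work.} For planar graphs, the bounds of \cite{BJKW,CSS} were improved in \cite{CDRSS} to $\tO(k\eps^{-2}\min\{\eps^{1-z},k\})$, using the VC-dimension of balls. Recent work gives tight bounds in high-dimensional Euclidean and doubling metrics \cite{HHLX,PSS}, and bounds in terms of pseudo-dimension \cite{PSS}. All of these are at least $k/\eps^2$. Smaller dependence on $\eps$ is known in low-dimensional Euclidean space, notably for a single center \cite{HHHW,AS}. Baker et al.\ \cite{BBH} proved an $\Omega(k/\eps)$ lower bound for $k$-median at bounded treewidth.

Several of our tools have earlier sources. Halving by discrepancy is classical \cite{MWW}, and Phillips and Tai \cite{PT} combined it with factorization norms. Lemma~\ref{lem:profile} is an approximate analogue of the quadratic bound on facial distance patterns of Fredslund-Hansen, Mozes and Weimann \cite{FMW}, which improves \cite{LP} and is related to weakly separated sets \cite{LZ}. Their theorem is exact and concerns unweighted planar graphs, so we need a different proof. Lemma~\ref{lem:pack} is in the spirit of low-crossing partitions \cite{CW}.

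Rings go back to Chen \cite{Chen}, and recursive path separators to Thorup \cite{Tho}. Lemma~\ref{lem:diamond} adapts the diamonds of planar Voronoi diagrams \cite{MP,CPP}. Subtracting the cost of a reference center and choosing cheap representative solutions also appear in \cite{HHLX}. Our lower bound follows \cite{HLW} in concentrating spare centers on a few distant clusters.

\section{Coresets for Geometric Graphs}\label{sec:core}

We describe one round of size reduction. In this section and the next, $P$ is a weighted set of $n\ge Ck$ points, where $C$ is a large constant, and $\tO$ hides powers of $\log n$.

Let $\A$ be a constant-factor approximate solution, computed by local search \cite{GT}. Assign each $p\in P$ to a center $a_p\in\A$ with $r_p:=d(p,a_p)\le\alpha\,d(p,\A)$. Let $W_c$ be the weight assigned to $c\in\A$, and put $\Phi=\sum_pw_pr_p^z$. By the triangle inequality, every solution $S$ satisfies
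\begin{equation}\label{eq:basic}
\Phi+\sum_{c\in\A}W_c\,d(c,S)^z=O(\cost(S)).
\end{equation}
Let $X$ consist of the points with
\[
r_p>0,\qquad w_pr_p^z\le8\Phi/n,\qquad w_p\le8kW_{a_p}/n .
\]
These conditions exclude at most $k$, $n/8$ and $n/8$ points respectively, so $|X|\ge n/2$. For $p\in X$ define
\[
M_S(p)=w_p\bigl(d(p,S)^z-d(a_p,S)^z-r_p^z\bigr),\qquad D_p=1+d(a_p,S)/r_p .
\]
Then $|M_S(p)|=O(w_pr_p^zD_p^{z-1})$, and \eqref{eq:basic} gives $\sum_{p\in X}w_p(r_pD_p)^z=O(\cost(S))$. Consequently, for $\Gamma\ge1$,
\begin{equation}\label{eq:far}
\sum_{p\in X:\ D_p\ge\Gamma}|M_S(p)|=O(\cost(S)/\Gamma).
\end{equation}

The following two statements are proved in Section~\ref{sec:fact}. The second is our main technical result.

\begin{lemma}\label{lem:rep}
There is a family $\N$ of $n^{O(k)}$ solutions such that every solution $S$ has some $S'\in\N$ with $\cost(S')\le\cost(S)$ and $\|M_S-M_{S'}\|_1=O(\cost(S)/n)$.
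\end{lemma}

\begin{theorem}[Factorization Theorem]\label{thm:fact}
Let $a_p$ be the center nearest to $p$ in $d_H$, with ties broken by a fixed order. Let $3\le\Gamma\le n$ and $\Lambda=\min\{\Gamma,k^{1/z}\}$. There are vectors $\bv_p$ ($p\in X$) of Euclidean norm at most one, and a vector $\bu_S$ for each solution $S$, such that
\[
\|\bu_S\|=\tO\bigl(\sqrt k\,\Lambda^{z-1}/n\bigr)\cost(S),\qquad
\sum_{p\in X}\bigl|M_S(p)-\langle\bu_S,\bv_p\rangle\bigr|=O(\cost(S)/\Gamma).
\]
\end{theorem}

We turn a factorization into signs with the Gram--Schmidt walk.

\begin{proposition}[\cite{BDGL}]\label{prop:gs}
Given vectors $\bv_p$ of norm at most one, one can sample signs $\chi_p\in\{-1,1\}$ in polynomial time so that, for all $\bu$ and $t>0$,
\[
\Pr\Bigl[\bigl|\textstyle\sum_p\chi_p\langle\bu,\bv_p\rangle\bigr|>t\|\bu\|\Bigr]\le2e^{-t^2/80}.
\]
\end{proposition}

\begin{lemma}\label{lem:halve}
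Let $\theta\ge1/n$. Suppose that signs $\chi_p$ ($p\in X$) satisfy
\begin{enumerate}
\item[(a)] $|\sum_{p:\,a_p=c}\chi_pw_p|\le\theta W_c$ for every $c\in\A$;
\item[(b)] $|\sum_p\chi_pw_pr_p^z|\le\theta\Phi$;
\item[(c)] $|\sum_p\chi_pM_S(p)|\le\theta\,\cost(S)$ for every $S\in\N$.
\end{enumerate}
Then they yield an $O(\theta)$-coreset of $P$ with at most $3n/4$ points.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rep}, (c) holds for all solutions with $O(\theta)$ in place of $\theta$. Together with (a), (b) and \eqref{eq:basic}, this gives $|\sum_{p\in X}\chi_pw_pd(p,S)^z|=O(\theta)\cost(S)$. After possibly negating all signs, at least half are negative. Replace $w_p$ by $(1+\chi_p)w_p$ for $p\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathbf e_c$ ($c\in\A$) be new orthonormal vectors. Apply Proposition~\ref{prop:gs} to
\[
\frac1{\sqrt3}\Bigl(\bv_p,\ \frac{nw_p}{8kW_{a_p}}\mathbf e_{a_p},\ \frac{nw_pr_p^z}{8\Phi}\Bigr),\qquad p\in X.
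\]
With probability at least $1/2$, conditions (a) and (b) hold with $\theta=\tO(k/n)$, and
\[
\Bigl|\sum_p\chi_p\langle\bu_S,\bv_p\rangle\Bigr|=O(\sqrt{k\log n})\,\|\bu_S\|\qquad\text{for all }S\in\N.
\]
So Lemma~\ref{lem:halve} applies with $\theta=\tO(1/\Gamma+k\Lambda^{z-1}/n)$. The choice $\Gamma=n$ gives $\theta=\tO(k^{2-1/z}/n)$. The choice $\Gamma=(n/k)^{1/z}$ gives $\theta=\tO((k/n)^{1/z})$.

Repeat the round until the size is at most $k^{2-1/z}\eps^{-1}$ or $k\eps^{-z}$, respectively, times a sufficiently large polylogarithm of $2k/\eps$. The sizes decrease geometrically, so the errors sum to at most $\eps/2$. The resulting set is an $\eps$-coreset.

For the running time, the matrix $\langle\bu_S,\bv_p\rangle/\cost(S)$ is given explicitly by \eqref{eq:tilde} below, and it has $|V|^{O(k)}$ rows. Semidefinite programming finds a factorization of it that is optimal up to a constant factor. We sample signs, check the error on all solutions, and repeat if necessary.
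\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $a_p$ be nearest to $p$ in $d$, and use independent uniform signs. Put $\zeta=\max\{2,z\}$, $\ell=k\log(n/\delta)$ and $\Gamma=(n/\ell)^{1/\zeta}$. The coefficient vectors in (a) and (b) have squared norms at most $8kW_c^2/n$ and $8\Phi^2/n$. For (c),
\[
\sum_{D_p<\Gamma}M_S(p)^2=O\Bigl(\sum_pw_p(r_pD_p)^z\cdot w_pr_p^z\,\Gamma^{\zeta-2}\Bigr)=O(\Gamma^{\zeta-2}\cost(S)^2/n),
\]
and \eqref{eq:far} covers the other points. We have $\sqrt{\ell\,\Gamma^{\zeta-2}/n}=1/\Gamma$. By Hoeffding's inequality and a union bound, Lemma~\ref{lem:halve} applies with $\theta=O(1/\Gamma)$, except with probability $\delta/n$. Repeat while $n>C'k\eps^{-\zeta}\log\frac{2k}{\eps\delta}$, for a large constant $C'$. The errors sum to at most $\eps/2$, and the failure probabilities to at most $\delta$.
\end{proof}

\section{Proof of the Factorization Theorem}\label{sec:fact}

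\subsection{Useful Properties}

Fix a plane embedding of $H$. Given a shortest path $x_0,\dots,x_l$ of $G$, replace each edge outside $H$ by a shortest path of $H$. We call the resulting walk a \emph{route}. Its length is at most $\alpha d(x_0,x_l)$, and each of its vertices is within distance $\rho$ of the last $x_i$ passed.

\head{Cutting along a tree.} Let $T$ be a subtree of $H$. Slit the plane along $T$, so that each edge of $T$ is doubled and each vertex of $T$ has one copy for each visit of the Euler tour. This gives a connected plane graph $H^\circ$ with a face bounded by the tour $q_1,\dots,q_N$. If $T$ is a single vertex, then $H^\circ=H$ and $N=1$. We evaluate $d$ on copies through their originals.

Whenever $d_{H^\circ}(x,y)\le\rho$, add a shortcut edge $xy$ of weight $d(x,y)$. Let $d^\circ$ be the resulting shortest-path distance. Then $d\le d^\circ\le d_{H^\circ}$. Moreover,
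\begin{equation}\label{eq:exit}
\text{if a route from $y$ to $s$ meets $T$, then}\quad \min_t\bigl(d^\circ(y,q_t)+d(q_t,s)\bigr)\le d(y,s)+2\rho .
\end{equation}
To see this, follow the route until it first reaches a copy $q_t$, say while traversing $x_ix_{i+1}$. All earlier edges lift to edges or shortcuts. If $x_ix_{i+1}\in E(H)$, it lifts too and nothing is lost. Otherwise $d^\circ(x_i,q_t)\le\rho$, which gives \eqref{eq:exit}.

We use the following counting lemma, whose proof is deferred to Section~\ref{sec:profile}.

\begin{lemma}\label{lem:profile}
Let $J,m\ge1$, with $J$ an integer. Let $F$ be a finite set of $1$-Lipschitz functions $\{0,\dots,2^J\}\to[-m,m]$. Suppose that every difference $h$ of two members satisfies
\begin{equation}\label{eq:alt}
\min\{h(x),h(y)\}\le\max\{0,h(c)\}+1\qquad\text{whenever }x\le c\le y .
\end{equation}
If any two members differ somewhere by more than $3+6J(J+1)^2$, then $|F|=O(m2^JJ^4)$.
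\end{lemma}

\begin{lemma}\label{lem:bdry}
Let $0=\tau_1\le\dots\le\tau_N\le L$, and let $o_1,\dots,o_N$ be reals. Call $\psi\in\mathbb R^N$ \emph{admissible} if $|\psi_t-\psi_{t'}|\le|\tau_t-\tau_{t'}|$ for all $t,t'$, and put
\[
F_\psi(y)=\min_t\bigl(d^\circ(y,q_t)+o_t+\psi_t\bigr).
\]
Let $Y\subseteq V(H^\circ)$ have $d^\circ$-diameter at most $\Delta$. Let $\sigma>0$ satisfy $4\rho\le\sigma\le\min\{\Delta,L\}$, and put $J=\lceil\log_2(2L/\sigma)\rceil$. Then $Y$ splits into $O(\Delta L\sigma^{-2}J^4)$ classes with the following property. For $y,y'$ in one class there is a number $c$ such that $|F_\psi(y)-F_\psi(y')-c|=O(J^3\sigma)$ for all admissible $\psi$.
\end{lemma}
\begin{proof}
For real $x$, put $f_y(x)=\min_t(d^\circ(y,q_t)+o_t+|\tau_t-x|)$. These functions are $1$-Lipschitz and differ from each other by at most $\Delta$. Also $F_\psi(y)=\min_t(f_y(\tau_t)+\psi_t)$. So it suffices to make $f_y-f_{y'}$ nearly constant on $[0,L]$ within each class.

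We claim that for $h=f_y-f_{y'}$ and $x_1<x_2<x_3<x_4$,
\begin{equation}\label{eq:four}
\min\{h(x_2),h(x_4)\}\le\max\{h(x_1),h(x_3)\}+4\rho .
\end{equation}
We may assume that the minimum exceeds the maximum. Let $t_i$ attain $f_y(x_i)$ for odd $i$, and $f_{y'}(x_i)$ for even $i$. On the segment between $x_i$ and $\tau_{t_i}$, we have $h\le h(x_i)$ for odd $i$ and $h\ge h(x_i)$ for even $i$. Consecutive segments are therefore disjoint, so $t_1<t_2<t_3<t_4$.

Take $d^\circ$-shortest paths from $y$ to $q_{t_1},q_{t_3}$ and from $y'$ to $q_{t_2},q_{t_4}$. Expand each shortcut into a path of $H^\circ$ of length at most $\rho$. By planarity, an odd walk and an even walk share a vertex $v$. Put $\phi=d^\circ(y,\cdot)-d^\circ(y',\cdot)$. If $v$ lies on the walk with odd index $i$, then
\[
d^\circ(y,v)+d^\circ(v,q_{t_i})\le d^\circ(y,q_{t_i})+2\rho,
\]
and hence $\phi(v)\le\phi(q_{t_i})+2\rho\le h(x_i)+2\rho$. Symmetrically, $\phi(v)\ge h(x_j)-2\rho$ for the even index $j$. This proves \eqref{eq:four}.

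Fix $y_0\in Y$ and put $e_y=f_y-f_{y_0}$. The functions $i\mapsto(e_y(i\sigma/2)-e_y(0))/\sigma$ on $\{0,\dots,2^J\}$ are $1$-Lipschitz and bounded by $2\Delta/\sigma$. They satisfy \eqref{eq:alt}, by \eqref{eq:four} with $x_1=0$. Choose a maximal subfamily that is separated as in Lemma~\ref{lem:profile}, and assign each function to a nearest member.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
We begin with a local statement. Given at most $2n$ terminals in a ball $B(x_0,R)$ and $\eta'=n^{-O(1)}$, the ball splits into $n^{O(1)}$ classes within which all distances to terminals agree up to $\eta'R$.

If $\eta'R\le\rho\log^4n$, apply (P2) with $\mu=\min\{\rho,\eta'R/2\}$. Otherwise, cut along a shortest-path tree of $H$ joining $x_0$ to the terminals. Its tour has length at most $L=4n\alpha R$, and copies of vertices of the ball are at $d^\circ$-distance at most $L+2\alpha R$. Apply Lemma~\ref{lem:bdry} with $\tau$ the length along the tour, $o=0$, and $\sigma$ a small constant times $\eta'R/\log^3n$. For a terminal $x$, the vector $\psi_t=d(q_t,x)$ is admissible, and \eqref{eq:exit} gives $|F_\psi(y)-d(y,x)|\le2\rho$. The same holds for $x=x_0$. Subdividing each class by the value of $d(y,x_0)$, rounded to a multiple of $\eta'R/8$, controls the additive constant $c$. This proves the local statement.

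Now put $\eta=n^{-z-1}$, and consider the pairs $(x,t)$ with $x\in\{p,a_p\}$ and $t=r_p$, for $p\in X$. We split $V$ into $n^{O(1)}$ classes within which $\min\{d(x,s),t/\eta\}$ varies by at most $\eta t$, for every pair.

The vertices $s$ with $d(x,s)>t/\eta$ for all pairs form one class. Every other vertex $s$ records a pair $(x_0,t_0)$ with $d(x_0,s)\le t_0/\eta$ and $t_0$ least. Consider the vertices with a given record. Pairs with $t<t_0$ give the constant value $t/\eta$. Pairs with $t\ge2t_0/\eta^2$ are fine, because these vertices are within $2t_0/\eta$ of each other. Among the remaining pairs, those with $x\notin B(x_0,3t_0/\eta^3)$ again give a constant value. The local statement, with additive error $\eta t_0$, handles the rest.

Call two solutions equivalent if they meet the same classes. Let $\N$ contain a cheapest solution from each equivalence class, and let $S'\in\N$ be equivalent to $S$. If $d(a_p,S)$ or $d(a_p,S')$ is at most $nr_p$, then $|M_S(p)-M_{S'}(p)|=O(w_pr_p^z/n)$. For all other $p$, apply \eqref{eq:far} to both solutions with $\Gamma=n$.
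\end{proof}

\head{From packing to factorization.} For a finite family $\mathcal G$ of real functions on $Y$, let $\gamma_2(\mathcal G)$ be the least $\gamma$ such that $g(p)=\langle\bu_g,\bv_p\rangle$ with all $\|\bu_g\|\le\gamma$ and all $\|\bv_p\|\le1$. It equals the maximum trace norm of the matrix $(\sqrt{\nu_g}\,g(p)\sqrt{\nu'_p})_{g,p}$ over probability distributions $\nu,\nu'$ \cite{LSS}. For $A\subseteq\mathcal G$, put $\Delta_A(p,p')=\max_{g\in A}|g(p)-g(p')|$.

\begin{lemma}\label{lem:pack}
Let $|Y|\le n$, and let the functions in $\mathcal G$ take values in $[0,1]$. Suppose that for $1\le|A|\le n^2$ and $1/n\le\delta\le1$, every subset of $Y$ with pairwise $\Delta_A$-distances greater than $\delta$ has at most $\Upsilon|A|\delta^{-2}$ points. Then $\gamma_2(\mathcal G)^2=\tO(\Upsilon)$.
\end{lemma}
\begin{proof}
The trace norm of a product is at most the product of the Frobenius norms. So it suffices to find, for each distribution $\nu$ on $\mathcal G$, a factorization with $\|\bv_p\|=\tO(1)$ and $\mathbb E_{g\sim\nu}\|\bu_g\|^2=\tO(\Upsilon)$. It is enough to do this on half of $Y$, since we can repeat on the remainder with new coordinates.

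Put $J=\lceil\log_2n\rceil$. For $0\le j<J$, let $A_j$ consist of the first $\Theta(2^j\log n)$ terms of a sequence of independent samples from $\nu$. With positive probability, for every pair $p,p'$ and every $j$, the set $A_j$ meets the top $2^{-j}$ quantile of $|g(p)-g(p')|$. Fix such an outcome. Then
\begin{equation}\label{eq:quant}
\Pr_{g\sim\nu}\bigl[|g(p)-g(p')|>\Delta_{A_j}(p,p')\bigr]\le2^{-j}.
\end{equation}

\emph{Nested partitions.} For $0\le i,j<J$, form the graph joining points at $\Delta_{A_j}$-distance at most $2^{-i}$. By deleting at most a $1/(2J^2)$ fraction of the points, we can make all its components have $\Delta_{A_j}$-diameter at most $B2^{-i}$, where $B=O(J^3)$. Indeed, grow a ball in steps of $2^{-i}$ until the next layer has at most $1/(2J^2)$ times as many points as the ball. This takes $O(J^3)$ steps. Delete that layer, set the ball aside, and repeat.

After doing this for all $(j,i)$, at least half the points remain. Let $\mathcal P_{j,i}$ be their partition into components. If $j=J$ or $i=J$, let $\mathcal P_{j,i}$ consist of singletons. Increasing either index refines the partition, and the hypothesis gives $|\mathcal P_{j,i}|=\tO(\Upsilon2^j4^i)$. Let $\bv_p$ be the indicator vector of the $(J+1)^2$ indexed classes containing $p$. Choose a representative point in each class.

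\emph{Expanding a function.} Fix $g$. Call a class of $\mathcal P_{j,i}$ \emph{exceptional} if $j=0$, or if the values of $g$ at its representative and at the representative of its parent in $\mathcal P_{j-1,i}$ differ by more than $B2^{-i}$. By \eqref{eq:quant}, this has probability at most $2^{1-j}$. Call a class of $\mathcal P_{j,i}$ \emph{marked} if it lies in an exceptional class of $\mathcal P_{j,i'}$ for some $i'\le i$. For each $i$, the expected number of marked classes, summed over $j$, is $\tO(\Upsilon4^i)$.

Let $C_i(p)$ be the marked class with second index $i$ that contains $p$ and has the largest $j$. Let $g_i(p)$ be the value of $g$ at its representative. The deeper classes containing $p$ are not exceptional, so $|g-g_i|\le JB2^{-i}$. Also $g_J=g$.

Marking at $(j,i-1)$ passes to subclasses at $(j,i)$. Hence the first index of $C_{i-1}(p)$ is at most that of $C_i(p)$, and $C_i(p)$ determines $C_{i-1}(p)$. With $g_{-1}=0$, the difference $g_i-g_{i-1}$ therefore depends only on $C_i(p)$, and it is bounded by $3JB2^{-i}$.

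The marked classes with second index $i$ form a laminar family. By subtracting the value on each class's closest marked ancestor, we write $g_i-g_{i-1}$ as a combination of their indicators with coefficients at most $6JB2^{-i}$ in absolute value. Summing over $i$ expresses $g$ as $\langle\bu_g,\bv_p\rangle$, with $\mathbb E\|\bu_g\|^2=\sum_i\tO(\Upsilon4^i4^{-i})=\tO(\Upsilon)$.
\end{proof}

\subsection{Separators and Recursive Decomposition}

Routes need not form a tree, so we use a separator lemma for arbitrary paths.

\begin{lemma}\label{lem:sep}
Fix $a\in V$ and, for each $v\in V$, a path $P_v$ of $H$ from $a$ to $v$. For any $Y\subseteq V$ with $|Y|\ge12$, there are $u,v$ such that $H-(P_u\cup P_v)$ splits into two sides with no edge between them, each containing at most $3|Y|/4$ points of $Y$.
\end{lemma}
\begin{proof}
Extend $H$ to a triangulation, and assign each point of $Y$ to an incident triangle. Each triangle receives weight at most $3\le|Y|/4$. For an edge $e=uv$, the sum $P_u+P_v+e$ modulo two is the boundary of exactly two complementary sets of triangles. If both have weight at least $|Y|/4$, they define the required sides, because all triangles at a vertex outside $P_u\cup P_v$ belong to the same set.

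Otherwise, choose for every $e$ the set $F_e$ of weight less than $|Y|/4$. For a triangle with edges $e_1,e_2,e_3$, the sum $F_{e_1}+F_{e_2}+F_{e_3}$ has the same boundary as the triangle. It is too light to be the complement of the triangle, so it is the triangle. Summing over all triangles counts each $F_e$ twice and yet gives the set of all triangles, a contradiction.
\end{proof}

Let $T_0\subseteq H$ be a tree rooted at $a$ whose root paths have length at most $r$, and let $Y\subseteq V(T_0)$ with $|Y|\le n$. For nonempty $S\subseteq V$ and $p\in Y$, put
\[
g_S(p)=\frac{d(a,S)+d(p,a)-d(p,S)}{2r}\in[0,1].
\]
An \emph{obstacle} is a single vertex, or a path of length at most $r$ in $H-V(T_0)$. A family of obstacles \emph{shields} $S$ if every $p\in Y$ has a route to a nearest vertex of $S$ that meets an obstacle.

\begin{lemma}\label{lem:ring}
There are vectors $\bv'_p$ ($p\in Y$) of norm at most one with the following property. If $\kappa$ obstacles shield $S$ and $l\in\{0,\dots,z\}$, then $g_S(p)^l=\langle\bu,\bv'_p\rangle$ on $Y$ for some $\bu$ with $\|\bu\|^2=\tO(\kappa)$.
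\end{lemma}
\begin{proof}
For $v\in V$, take a route from $a$ to $v$ and erase its loops. The part starting at its last vertex in $T_0$ is the \emph{tail}. Let $P_v$ follow $T_0$ from $a$ to that vertex and then follow the tail.

We build a decomposition tree. A node has a subgraph $U$, a vertex set $R$ disjoint from $U$ whose $H$-neighbors lie in $R\cup U$, and a set of points contained in $R\cup U$. The root has $U=\{a\}$, $R=V\setminus\{a\}$ and all of $Y$.

To split a node with at least twelve points, apply Lemma~\ref{lem:sep} to its points and put $U'=U\cup P_u\cup P_v$. All children have subgraph $U'$. Two children receive the parts of $R$ on the two sides, with the points there. A third child, which is a leaf, has $R=\emptyset$ and receives the points on $U'$. The depth is $O(\log n)$, so every $U$ is a union of at most $b=\Theta(\log n)$ paths $P_v$.

Call $S$ \emph{$m$-simple} at a node if there is a set $E_S$ of edges of $H-V(T_0)$, of total length at most $mr$, such that $U\cup E_S$ is connected and every point of the node has a route to a nearest vertex of $S$ that meets $U\cup E_S$.

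\begin{claim}\label{cl:pack}
Let $1\le m\le2n$ and $n^{-2}\le\delta\le1$. Let $A$ be a family of between $1$ and $n^2$ sets that are $m$-simple at a node. The points of the node split into $\tO(m|A|\delta^{-2})$ classes on which each $g_S$, $S\in A$, varies by at most $\delta$.
\end{claim}
\begin{proof}
Each $g_S$ is $(1/r)$-Lipschitz. If $\delta r\le\rho\log^4n$, the claim follows from (P2) with $\mu=\min\{\rho,\delta r/2\}$. Assume $\delta r>\rho\log^4n$.

Build a spanning tree $T$ of $U\cup\bigcup_{S\in A}E_S$ as follows. Start with $T_1=U\cap T_0$, which has length at most $br$. Process the tails one at a time, attaching each new vertex to its predecessor on the tail. Finally, attach the remaining vertices using edges of the sets $E_S$. A root path of $T$ uses each tail in at most one segment. At most $b$ edges of $T$ leave $T_1$, and $V(T)\cap V(T_0)=V(T_1)$.

For $S\in A\cup\{\{a\}\}$, define
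\[
\psi_S(x)=\min\{d(a,x)+d(x,S)-d(a,S),\ 2r\}.
\]
This function is nonnegative, $2$-Lipschitz, and nondecreasing along shortest paths of $G$ from $a$. On each tail it is therefore within $2\rho$ of a nondecreasing function with values in $[0,2r]$.

Define $\psi'_S$ on $T$ by $\psi'_S(a)=0$ and the following increments. On an edge added from a tail, use the increment of that tail's nondecreasing function. On any other edge, use the increment of $\psi_S$. Then $|\psi'_S-\psi_S|\le4b\rho$.

Give each edge of $T$ a new length, equal to the largest absolute increment of any $\psi'_S$ on it. The total new length is at most $2br+2br(|A|+1)+2mr|A|$. Cut along $T$, and let $\tau_t$ be the new length of the tour up to $q_t$. Thus $\tau_N\le L$ for some $L=\Theta(bm|A|r)$, and every $(\psi'_S(q_t))_t$ is admissible.

Put $o_t=-d(a,q_t)$, choose a copy of each point, and write $F_S$ for the function of Lemma~\ref{lem:bdry} associated with $\psi'_S$. For each point $p$ of the node,
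\[
F_S(p)=d(p,S)-d(a,S)\pm O(b\rho).
\]
The upper bound follows from \eqref{eq:exit}. For the lower bound, use the triangle inequality where $\psi_S(q_t)<2r$. Where $\psi_S(q_t)=2r$, use
\[
d(p,q_t)-d(a,q_t)+2r\ge r\ge d(p,S)-d(a,S).
\]
It follows that $2r\,g_S=F_{\{a\}}-F_S\pm O(b\rho)$.

The copies of vertices of $T_1$ form at most $b+1$ runs on the tour, each of length at most $2br$ in $H^\circ$. Every point reaches one of these runs within distance $r$ by following $T_0$ towards $a$. So the points form at most $b+1$ groups of $d^\circ$-diameter at most $(2b+2)r$.

Apply Lemma~\ref{lem:bdry} to each group, with $\sigma$ a small constant times $\delta r/\log^3n$. The additive constant $c$ cancels in $F_{\{a\}}-F_S$, and $b\rho$ is negligible compared with $\delta r$. The number of classes is $\tO(m|A|\delta^{-2})$.
\end{proof}

Since $x\mapsto x^l$ is $z$-Lipschitz on $[0,1]$, Claim~\ref{cl:pack} and Lemma~\ref{lem:pack} apply to the functions $g_S^l$ with $S$ $m$-simple at a node. They give a factorization with $\gamma_2^2=\tO(m)$. Take one for every node, every $l$, and every power of two $m\le2n$, each in its own coordinates. Let $\bv'_p$ concatenate the $\tO(1)$ vectors belonging to $p$ and a private unit coordinate, and rescale by a common polylogarithmic factor.

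Suppose that $\kappa$ obstacles shield $S$. If $\kappa\ge n$, the private coordinates suffice. Otherwise, start at the root and descend into the children of any non-leaf node whose set $R$ contains an entire obstacle. The sets $R$ at a given depth are disjoint, so we stop at $O(\kappa\log n)$ nodes. Their point sets partition $Y$, and their sets $R$ are disjoint. Use the private coordinates at those with fewer than twelve points.

At any other stopping node, $R$ contains no entire obstacle. Let $E_S$ consist of the obstacle edges with an end in $R$. Every obstacle meeting $R$ leaves it through $U$, so $U\cup E_S$ is connected. A route from a point of the node that avoids $U$ stays in $R$. If it meets an obstacle, it therefore meets $E_S$.

The total length of these edge sets, over all stopping nodes, is at most $2\kappa r$. Hence $S$ is $m$-simple at these nodes for values of $m$ with sum $O(\kappa\log n)$. Concatenate the corresponding coefficient vectors.
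\end{proof}

\subsection{Construction of the Rings and Obstacles}

\head{Rings.} Put $\eta=n^{-z-2}$. Assign every vertex to its $d_H$-nearest center of $\A$, using the fixed order for ties. Each resulting cell contains shortest $H$-paths from its vertices to its center. The \emph{scale} of $p\in X$ is the power of two $r$ with $2d_H(p,a_p)\le r<4d_H(p,a_p)$. Thus $2r_p\le r\le4\alpha r_p$.

At scale $r$, link two centers of $\A$ if their $d_H$-distance is at most $\eta r$. For each component, the points of scale $r$ assigned to its centers form a \emph{ring}, if there are any. Choose a center $a$ of the component as the root of the ring. Then $d(a_p,a)\le n\eta r$ for all its points.

If $x$ lies on a shortest $H$-path between linked centers $c,c'$, then the center nearest to $x$ is within $d_H(c,x)+d_H(x,c')\le\eta r$ of $c$. So this path stays in the cells of the component. These cells therefore contain a tree $T_0$, rooted at $a$ and containing the ring, with root paths of length at most $k\eta r+r/2\le r$. Rings of the same scale have disjoint trees, and their roots are more than $\eta r/\alpha$ apart in $d$.

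Fix a solution $S$. A ring is \emph{active} if some $s\in S$ has $r/n<d(a,s)\le\Gamma r$. Let $t_r$ be the number of active rings of scale $r$.

\begin{lemma}\label{lem:scales}
There are sets $S_r\subseteq V$ with $|d(x,S_r)-d(x,S)|\le\eta r$ for all $x$ and the following property. If $k_r$ vertices of $S_r$ are nearest to some point of an active ring of scale $r$, then $\sum_r(t_r+k_r)=O(k\log n)$.
\end{lemma}
\begin{proof}
Let $Z=S\cup\A$. For powers of two $\mu$, put $Z_\mu=Z$ when $\mu$ is very small. Inductively, let $Z_\mu$ be a maximal subset of $Z_{\mu/2}$ with pairwise distances greater than $\mu$. Every point of $Z$ is within $2\mu$ of $Z_\mu$.

At scale $r$, take $\mu\in[\eta r/(16\alpha),\eta r/(8\alpha)]$ and round each point of $Z$ to a nearest point of $Z_\mu$. Let $S_r$ be the rounding of $S$. Call a point of $Z_\mu$ \emph{crowded} if another point of $Z_\mu$ is within distance $4nr$. The roots of active rings round to distinct crowded points. Each vertex counted by $k_r$ is within $4nr$ of one of these, so it is crowded too.

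Take $\mu'\in[8nr,16nr]$. Crowded points that survive in $Z_{\mu'}$ have distinct partners outside $Z_{\mu'}$. So there are at most $2|Z_\mu\setminus Z_{\mu'}|$ crowded points. Each of the at most $2k$ points of $Z$ belongs to this difference at $O(\log n)$ scales.
\end{proof}

\head{Obstacles.} The next lemma prevents a center from being charged to many rings.

\begin{lemma}\label{lem:diamond}
Let $F_1,\dots,F_t$ be rooted trees in $H$ whose vertex sets partition $V$. There are families $\Q_i$ of root paths in trees other than $F_i$, and sets $V_i\subseteq V$, such that:
\begin{enumerate}
\item $\sum_i|\Q_i|\le12t$, and each vertex lies in at most two sets $V_i$;
\item every walk in $H$ that starts in $F_i$ and avoids the paths of $\Q_i$ stays in $V_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t\le2$, take $V_i=V$. Otherwise, let $H'$ consist of the trees and all edges of $H$ between different trees. Contracting the trees gives a connected loopless plane multigraph, whose faces correspond to those of $H'$. Call a face \emph{thin} if it has length two after contraction.

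A \emph{bundle} is a maximal sequence of parallel edges in which consecutive edges bound a thin face. It has two extreme edges, which may coincide. Keeping one edge per bundle leaves only faces of length at least three, so there are at most $3t-6$ bundles.

For a bundle $B$ between $F_i$ and $F_j$, add to $\Q_i$ the root paths in $F_j$ of the ends of its extreme edges, and symmetrically for $\Q_j$. Say that $v\in F_j$ is \emph{inside} $B$ if it lies on neither of these two paths and is incident with a thin face of $B$.

For such a vertex $v$, the corners at $v$ and its descendants form an interval of the tour around $F_j$. This interval contains neither extreme edge, and it meets the part of the tour occupied by $B$. It therefore lies within that part. So all faces of $H'$ at $v$ are thin faces of $B$. In particular, $v$ is inside at most one bundle.

Let $V_i$ consist of $F_i$ and the vertices inside bundles incident with $F_i$. This gives the first property. An edge leaving $F_i$ ends on a path of $\Q_i$ or inside its own bundle. An edge from a vertex inside $B$ lies in the closure of a thin face of $B$. It therefore ends in $F_i$, on a path of $\Q_i$, or inside $B$. This gives the second property.
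\end{proof}

For an active ring, put $D=1+d(a,S)/r$.

\begin{lemma}\label{lem:obst}
Consider any $t$ active rings of scale $r$ whose values of $D$ lie in $[D_0,2D_0)$. In the $i$th ring, $S_r$ can be shielded by $\kappa_i$ obstacles, where $\sum_i\kappa_i=O(tD_0+k_r)$.
\end{lemma}
\begin{proof}
Extend the $t$ disjoint trees $T_0$ to a spanning forest, using shortest $H$-paths from their union. Apply Lemma~\ref{lem:diamond}. A route from a point of the $i$th ring to a nearest vertex of $S_r$ stays within $d_H$-distance $O(D_0r)$ of the root of that ring. It either meets a path of $\Q_i$ or ends in $V_i$.

Each path of $\Q_i$ consists of a path of length at most $r$ followed by a shortest path of $H$. Its vertices in the ball just mentioned are therefore covered by $O(D_0)$ subpaths of length at most $r$. These subpaths avoid the ring's own tree, so they are obstacles. Add, as single-vertex obstacles, the vertices in $V_i$ that are counted by $k_r$.
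\end{proof}

\subsection{Error Analysis}

Fix $S$, and normalize the weights so that $\cost(S)=1$. For $p$ in an active ring with root $a$ and scale $r$, define
\begin{equation}\label{eq:tilde}
\widetilde M_S(p)=w_p\bigl(d(p,S_r)^z-d(a,S_r)^z-d(p,a)^z\bigr).
\end{equation}
Put $\widetilde M_S(p)=0$ on all other rings.

\head{The approximation error.} On an active ring, the distances in $M_S$ and $\widetilde M_S$ are $O(nr)$ and differ by $O(n\eta r)$. Hence $|M_S(p)-\widetilde M_S(p)|=O(w_pr^z/n)$.

On an inactive ring with $d(a,S)>\Gamma r$, every point has $D_p\ge\Gamma$, so \eqref{eq:far} applies. On any other inactive ring, some center is within $r/n$ of $a$, and every center is either that close or farther than $3r$. Thus $d(a_p,S)=O(r/n)$ and $d(p,S)=r_p\pm O(r/n)$, which gives $|M_S(p)|=O(w_pr^z/n)$.

Summing and using \eqref{eq:basic}, we obtain $\|M_S-\widetilde M_S\|_1=O(1/\Gamma)$.

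\head{The factorization.} Let $w^*$ be the largest weight in a ring, and let $\bv'_p$ be the vectors of Lemma~\ref{lem:ring} for this ring. Give each ring its own coordinates, and put
\[
\bv_p=\frac{w_p}{w^*\sqrt{z+1}}\Bigl(\bigl(d(p,a)/r\bigr)^j\,\bv'_p\Bigr)_{j=0}^{z}.
\]
These vectors have norm at most one and do not depend on $S$.

On an active ring, substitute $d(p,S_r)=d(a,S_r)+d(p,a)-2r\,g_{S_r}(p)$ into \eqref{eq:tilde} and expand. The term $d(a,S_r)^z$ cancels. What remains is a combination of the functions $(w_p/w^*)(d(p,a)/r)^jg_{S_r}(p)^l$, with $0\le j,l\le z$ and coefficients $O(\omega)$, where
\[
\omega=w^*r^zD^{z-1}.
\]
By Lemma~\ref{lem:ring}, $\widetilde M_S(p)=\langle\bu_S,\bv_p\rangle$ with $\|\bu_S\|^2=\tO(\sum\omega^2\kappa)$. Here and below, sums range over the active rings, and $\kappa$ is the number of obstacles used for a ring.

\head{Putting everything together.} We first show that
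\begin{equation}\label{eq:sum}
\sum\omega D=\sum w^*(Dr)^z=\tO(k/n).
\end{equation}
By the definition of $X$, we have $w^*r^z=O(1/n)$. So rings with $D\le3$ contribute $\tO(k/n)$, by Lemma~\ref{lem:scales}.

For a ring with $D>3$, let $c\in\A$ be the center of its heaviest point. Then $Dr=O(d(c,S))$ and $r\le d(c,S)\le2nr$. The ring contributes $O((k/n)W_c\,d(c,S)^z)$. Each $c$ arises in this way at $O(\log n)$ scales, and at most once per scale. Thus \eqref{eq:basic} proves \eqref{eq:sum}.

Every active ring now satisfies both $\omega=O(D^{z-1}/n)$ and $\omega=\tO(k/(nD))$. Since $D\le\Gamma+1$, the largest value of $\omega$ is $\omega_*=\tO(\Lambda^{z-1}/n)$.

Group the active rings by scale and by the dyadic ranges of $D$ and $\omega$. Apply Lemma~\ref{lem:obst} to each group. There are $O(\log n)$ ranges of $D$, and the sum of $\omega^2$ over the ranges of $\omega$ is geometric. Therefore
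\[
\sum\omega^2\kappa=O\Bigl(\sum\omega^2D+\omega_*^2\log n\sum_rk_r\Bigr)
=\tO\bigl(\omega_*k/n+\omega_*^2k\bigr)=\tO\bigl(k\Lambda^{2z-2}/n^2\bigr).
\]
This proves Theorem~\ref{thm:fact}.\qed

\section{Applications to Geometric Intersection Graphs}\label{sec:app}

\subsection{Graph classes}

The \textsl{Locally Euclidean} hypothesis of \cite{BFI} provides positive constants $c_1,\dots,c_4$ and a placement of $V$ in the plane with three properties. Vertices at Euclidean distance at most $c_1$ are adjacent. Edges have Euclidean length at most $c_2$. The weight of an edge is between $c_3$ and $c_4$ times its Euclidean length. The \textsl{Planar Spanner} hypothesis provides a planar $\alpha$-spanner for every induced subgraph. We need it only for $G$ itself.

These hypotheses give (P1) with $\rho=\alpha c_2c_4$. A ball of radius $R$ lies in a Euclidean disk of radius $R/c_3$. Two vertices in a grid cell of diameter $\min\{c_1,\mu/c_4\}$ are at distance at most $\mu$. For $\mu\le\min\{\rho,R\}$, the disk meets $O((R/\mu)^2)$ such cells, which gives (P2).

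Both hypotheses are verified in \cite{BFI} for $\ell_p$-weighted UDGs and USGs. An unweighted UDG has a planar spanner of constant stretch $\alpha$ \cite{Bin}, and we take $\rho=\alpha$. If its degrees are bounded, then a ball of radius $R\ge1$ has $O(R^2)$ vertices, so (P2) holds as well.

\begin{corollary}
For fixed $z$ and sufficiently small $\eps$, the optimal coreset size is $\widetilde\Theta(\min\{k\eps^{-z},k^{2-1/z}\eps^{-1}\})$ in each of the following classes:
\begin{itemize}
\item $\ell_p$-weighted UDGs and USGs, for $1\le p\le\infty$;
\item unweighted UDGs of maximum degree at most $\Delta$, for fixed $\Delta\ge3$;
\item planar graphs with arbitrary positive weights.
\end{itemize}
\end{corollary}

The size bound of Theorem~\ref{thm:main} also holds in the Euclidean plane with unrestricted centers. After scaling, any finite set $V\supseteq P$ in the plane is a complete UDG. Our construction has only finitely many possible outputs for a given $P$. One of them therefore works for infinitely many members of an increasing sequence of sets $V$ with dense union. By continuity, it works for all centers.

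\subsection{A matching lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $c=3^{-z}/1000$ and $D=\min\{c/\eps,k^{1/z}\}\ge1$, and set
\[
h=\lceil k/2\rceil,\qquad m=2\lceil cD^{z-1}/\eps\rceil,\qquad
t=\lceil h/(2D^z)\rceil,\qquad \kappa=\lceil D^z/8\rceil .
\]
Since $1\le D^z\le\min\{k,cD^{z-1}/\eps\}$, we have
\[
\kappa\le m/2,\quad m\le4cD^{z-1}/\eps,\quad tD^z\le2k,\quad t(\kappa-1)\le k-h,\quad t\kappa\ge k/32 .
\]

Place $h$ hubs along a path, at spacing $10D$. Attach to each hub $2m$ arms of length $D+1$. On $m$ of these arms, put a point of $P$ at distance one from the hub. Call these arms \emph{occupied} and the others \emph{vacant}.

Suppose that a coreset has fewer than $hm/4$ points. At least $\lceil h/2\rceil\ge t$ hubs have fewer than $m/2$ coreset points on their arms. Choose $t$ such hubs. At each of them, choose $\kappa$ vacant arms and $\kappa$ occupied arms that contain no coreset point.

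Let $S_1$ consist of the tips of the chosen vacant arms and the $h-t$ other hubs. Define $S_2$ in the same way with the occupied arms. Both have at most $k$ centers. If exactly $k$ are required, add the same remote vertices to both.

Every coreset point has the same distance to $S_1$ as to $S_2$. On $P$, however,
\[
\cost(S_1)\le3^{z+1}km,\qquad
\cost(S_1)-\cost(S_2)=t\kappa\bigl((D+2)^z-D^z\bigr)\ge kD^{z-1}/16 .
\]
The relative difference exceeds $5\eps$, whereas the coreset property allows at most $2\eps$. So every coreset has at least $hm/4=\Omega(kD^{z-1}/\eps)$ points. This is the claimed bound for trees.

For the geometric classes, scale the tree by a large factor $L$ and draw it on $2\mathbb Z^2$. Draw the path horizontally, and draw the arms of each hub vertically, four units apart. With adjacency threshold two, the resulting UDG is a tree of maximum degree three. The USG has in addition only diagonal edges at the feet of the arms.

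In either graph, with any $\ell_p$ weights, distances agree with the scaled tree up to an additive error independent of $L$. Distances from coreset points to the chosen tips are at least $L$. So the two coreset costs have ratio $1+o(1)$ as $L\to\infty$, uniformly over coresets, and the same contradiction applies. The unweighted UDG differs from the weighted one by a factor of two in all distances.
\end{proof}

\section{Counting Approximate Distance Profiles}\label{sec:profile}

We now prove Lemma~\ref{lem:profile}. Put $W_j=3j+3$ and $K_j=3+6j(J+1)^2$. For a dyadic interval $I=[u,v]$ of length $2^j$, write $f\sim_Ig$ if
\[
|f-g|\le K_j\text{ on }I\qquad\text{and}\qquad|f-g|\le W_j\text{ at $u$ and at $v$}.
\]
Let $N(I)$ be the largest size of a subset of $F$ in which no two distinct members are related in this way. By hypothesis, $|F|=N([0,2^J])$. If $j=0$, functions with the same value of $\lfloor f(u)\rfloor$ are related, so $N(I)=O(m)$. We will show that if $I$ has halves $I_1=[u,c]$ and $I_2=[c,v]$, then
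\begin{equation}\label{eq:rec}
N(I)\le(1+1/J)\bigl(N(I_1)+N(I_2)+O(m|I|J^3)\bigr).
\end{equation}
Summing over the $J$ levels then gives $|F|=O(m2^JJ^4)$.

Let $W,K$ be the parameters of the halves, and let $W'=W+3$ and $K'$ be those of $I$. Put $\tau=3J^2+1$, so that $K'-K\ge\max\{2\tau,2W+4\}$. We use \eqref{eq:alt} only in the following form, which also holds with $h$ replaced by $-h$:
\begin{quote}
$(\dagger)$ If $|h(c)|\le\theta$ and $h>\theta+1$ somewhere on one half, then $h\le\theta+1$ everywhere on the other half.
\end{quote}

Let $E\subseteq F$ attain $N(I)$. An \emph{$i$-partner} of $f\in E$ is another member $g\in E$ with $g\sim_{I_i}f$. Call $f$ \emph{special} if it has a $1$-partner $g_1$ and a $2$-partner $g_2$ such that $|g_1(v)-f(v)|>W'$ or $|g_2(u)-f(u)|>W'$.

\begin{claim}
There are $O(m|I|J^3)$ special functions.
\end{claim}
\begin{proof}
By symmetry, it suffices to count those with $|g_1(v)-f(v)|>W'$. Since $g_2\not\sim_If$, one of the following holds:
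\begin{enumerate}
\item[(i)] $|g_2(u)-f(u)|>W'$;
\item[(ii)] $|g_2(x)-f(x)|>K'$ for some $x\in I_1$.
\end{enumerate}
Label $f$ by $\lfloor f(c)\rfloor$, $\lfloor f(v)\rfloor$, $\lfloor f(u)\rfloor\bmod K'$, the case that holds, and the signs of the two large differences. As $f$ is $1$-Lipschitz, there are $O(m|I|J^3)$ labels.

Suppose that $f$ and $f'$ have the same label. Assume that $g_1(v)-f(v)$ is positive, the other sign being symmetric. The function $h=g_1-f'$ has $|h(c)|\le W+1$ and $h(v)>W+2$. By $(\dagger)$, $h\le W+2$ on $I_1$, so $f-f'\le K+W+2$ there. Exchanging $f$ and $f'$ gives
\[
|f-f'|\le K+W+2\quad\text{on }I_1.
\]
The residue in the label now forces $\lfloor f(u)\rfloor=\lfloor f'(u)\rfloor$.

Next take $h=g_2-f'$. Again $|h(c)|\le W+1$. In case (i), $|h(u)|>W+2$. In case (ii), $|h(x)|>K'-K-W-2\ge W+2$. In both cases the sign is the recorded one. The same argument gives $|f-f'|\le K+W+2$ on $I_2$. Thus $f\sim_If'$, and so $f=f'$.
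\end{proof}

Cut the real line into half-open intervals of length $W$, and color them cyclically with $J+1$ colors. Delete the members of $E$ whose value at $c$ has the least frequent color. This keeps at least a $J/(J+1)$ fraction of $E$. The survivors fall into \emph{cells}. Values at $c$ differ by at most $JW\le\tau-1$ within a cell, and by more than $W$ between cells. In particular, surviving partners lie in the same cell.

\begin{claim}\label{cl:peel}
Every nonempty set $Z$ of non-special survivors has a member with no $1$-partner in $Z$, or a member with no $2$-partner in $Z$.
\end{claim}
\begin{proof}
Suppose not, and restrict $Z$ to one cell. Define
\[
D_1(f,g)=\max_{I_1}(f-g),\qquad D_2(f,g)=\max_{I_2}(g-f).
\]
Both satisfy the triangle inequality. Write $i'=3-i$. By $(\dagger)$,
\begin{equation}\label{eq:order}
D_i(f,g)>\tau\quad\Longrightarrow\quad D_{i'}(g,f)\le\tau .
\end{equation}
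Say that $g$ is \emph{$i$-above} $f$, and $f$ is \emph{$i$-below} $g$, if they are $i'$-partners and $D_i(g,f)>K'$. Members of $Z$ are non-special and pairwise unrelated on $I$. Hence every $i'$-partner of a member of $Z$ is $i$-above or $i$-below it.

No $f$ has both some $g$ that is $i$-below it and some $g'$ that is $i'$-below it. Otherwise the triangle inequality would give $D_i(g',g)>K'-K$ and $D_{i'}(g,g')>K'-K$, contrary to \eqref{eq:order}. So whenever something is $i$-below $f$, something is $i'$-above $f$. We obtain an infinite sequence $f_0,f_1,\dots$ in $Z$ in which $f_{t+1}$ is $i_t$-above $f_t$ and the indices $i_t$ alternate.

We show by induction on $t$ that $D_{i_t}(f_{t+1},f_s)>\tau$ for all $s\le t$. This is clear for $s=t$. For $s<t$, the induction hypothesis and \eqref{eq:order} give $D_{i_t}(f_s,f_t)\le\tau$. Therefore
\[
D_{i_t}(f_{t+1},f_s)\ge D_{i_t}(f_{t+1},f_t)-D_{i_t}(f_s,f_t)>K'-\tau\ge\tau .
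\]
All terms of the sequence are thus distinct, which is impossible because $Z$ is finite.
\end{proof}

Using Claim~\ref{cl:peel}, remove the non-special survivors one at a time. Put each into a set $E_i$ for which it has no remaining $i$-partner. No two members of $E_i$ are related on $I_i$, so $|E_i|\le N(I_i)$. Adding the special functions and accounting for the deleted color gives \eqref{eq:rec}. This proves Lemma~\ref{lem:profile}.\qed

\section{Conclusion and Open Questions}

Up to logarithms, weighted unit-disk graphs, weighted unit-square graphs and planar graphs need coresets of the same size as trees. We have not tried to optimize the logarithmic factors.

The main remaining question is whether Theorem~\ref{thm:main} can be made to run in polynomial time when $k$ is part of the input. The only superpolynomial work in our construction is factorizing and checking a matrix with one row per solution. It would also be interesting to determine the optimal size for unweighted UDGs of unbounded degree, where (P2) fails, and for graphs excluding a fixed minor.

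\end{document}
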